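\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Fp{\mathbb F_p}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\bt{\mathbf t}
\def\Spec{\operatorname{Spec}}

\begin{document}
\title{Poles of canonical lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Weierstrass coefficients of the canonical lift of an elliptic curve are given, in every Witt coordinate, by modular formulas whose only denominator is a power of the Hasse invariant. This settles a problem of Finotti and Li. For abelian varieties of any dimension we show that the $n$-th Witt coordinate of the canonical lift has a pole of order at most $np^{n-1}+(n-1)p^{n-2}$ along the non-ordinary divisor. The bound is attained exactly when the base $p$ digits of $(p-1)n$ add up to $p-1$. As an application we extend to characteristic $2$ the theorem of Dwork and Ogus on canonical lifts of Jacobians.
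\end{abstract}
\maketitle

\section{Introduction}

The Witt coordinates of the Serre--Tate canonical lift are rational functions on a moduli space in characteristic $p$, and this paper is about their poles. For elliptic curves the subject starts from questions of Mazur and Tate and was developed by Finotti and Li; cf. \cite{F1,F4,F5,FL1,FL2}. Our proofs do not depend on these works. We first fix terminology, and then state the results together with what was known before.

\subsection{Notation and terminology}
Let $p$ be a prime, $k$ an algebraic closure of $\Fp$, and $W=W(k)$. We write $[\ ]$ for Teichm\"uller representatives and $F$ for the Witt vector Frobenius. Over a perfect field we have $(x_0,x_1,\dots)=\sum p^n[x_n^{1/p^n}]$. A bar denotes reduction mod $p$.

Let $X/\Z_p$ be the moduli scheme of principally polarized abelian varieties of dimension $g\geq 1$ with full level $N$ structure, where $N\geq 3$ is prime to $p$. Let $h$ be the Hasse invariant, $D\subset\overline X$ its divisor, and $D^\circ\subset D$ the locus of $p$-rank $g-1$. Let $U\subset X$ be an affine open set on which the Hodge line bundle is trivialized, so that $h\in\cO(\overline U)$. Each $f\in\cO(U)$ has \emph{Witt coordinates} $f_n\in\cO(\overline U)[1/h]$, characterized by
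$$f(x^{can})=(f_0(x),f_1(x),f_2(x),\dots)$$
for all ordinary points $x$ of $\overline U$ with values in perfect fields. Here $x^{can}$ is the canonical lift of $x$. For $g=1$ the Witt coordinates of the $j$-invariant are rational functions $J_n\in\Fp(j)$; cf. \cite{F1,Er}.

For $p\geq 5$ we also use the equation $y^2=x^3+ax+b$, where $a,b$ have weights $4,6$. Its discriminant is $\Delta=-16(4a^3+27b^2)$, and its Hasse invariant is a polynomial $h\in\Fp[a,b]$ of weight $p-1$.

\subsection{Extremal integers}
Set
$$e_{n,m}:=np^{n-1}+(n-m)p^{n-2},\qquad e_n:=e_{n,1}.$$
We call $n\geq 1$ \emph{extremal} if the base $p$ digits of $(p-1)n$ have sum $p-1$. The integers $1,\dots,p$ are extremal and $p+1$ is not. For $p=2$ the extremal integers are the powers of $2$. In general only $\binom{l+p-1}{p-1}$ of the integers $1,\dots,p^l$ are extremal.

\subsection{Main results}
Finotti \cite{F5} proved that the Weierstrass coefficients of the canonical lift can be given by formulas $(a,A_1,A_2,\dots)$, $(b,B_1,B_2,\dots)$ that are homogeneous and defined at all ordinary curves. This allows powers of both $\Delta$ and $h$ in the denominators, and the problem arose of removing $\Delta$. Finotti and Li \cite{FL1} solved it for $n=1$ and gave a sufficient condition for $n=2$; see \cite{FL2} for further bounds on denominators. Our first result solves it for all $n$.

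\begin{theorem}\label{weier}
Let $p\geq 5$. There are unique $A_n,B_n\in\Fp[a,b,1/(\Delta h)]$, $n\geq 1$, such that, for every ordinary curve $y^2=x^3+ax+b$ over a perfect field, the curve with coefficients $(a,A_1,A_2,\dots)$, $(b,B_1,B_2,\dots)$ is its canonical lift and has discriminant $[\Delta]$. Moreover:

1) $A_n$ and $B_n$ are homogeneous of weights $4p^n$ and $6p^n$.

2) $h^{e_n}A_n$ and $h^{e_n}B_n$ belong to $\Fp[a,b]$.

3) If $n$ is extremal, no irreducible factor of $h$ divides both of these polynomials. Otherwise $h^{p^{n-2}}$ divides both.
\end{theorem}

The second result treats all dimensions and all primes. In section 3.3 we attach to each $x\in D^\circ(k)$ a tangent vector $\partial_x$ of $\overline X$ that is transversal to $D$.

\begin{theorem}\label{siegel}
Let $f\in\cO(U)$ and $n\geq 1$. Then $h^{e_n}f_n$ is regular on $\overline U$. If $n$ is extremal, this function vanishes at a point $x\in(D^\circ\cap U)(k)$ if and only if $\partial_xf=0$. If $n$ is not extremal, it is divisible by $h^{p^{n-2}}$.
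\end{theorem}

For the $j$-line, Mazur and Tate asked about the nature of the $J_n$ and whether they extend to supersingular values. Finotti showed that $J_1$ is regular at $0$ and $1728$ \cite{F1}, but that at every supersingular value some $J_n$ has a pole \cite{F2,F3}. In \cite{F4} he obtained the exponent $e_n$ from the modular polynomial at the supersingular values other than $0,1728$, and gave bounds at these two values. We find the following at all supersingular values.

\begin{theorem}\label{jline}
Let $p\geq 5$, let $j_0$ be a supersingular invariant, and let $2m$ be the order of the automorphism group of the corresponding curve. Let $n\geq m$. If $n$ is extremal and is not congruent mod $p$ to any of $1,\dots,m-1$, then $J_n$ has a pole of order exactly $e_{n,m}/m$ at $j_0$. Otherwise the order of the pole is at most $(e_{n,m}-p^{n-2})/m$.
\end{theorem}

So for $m=1$ the exponent $e_n$ is the true order when $n\leq p$, but for most $n$ it is only an upper bound. The first drop occurs at $n=p+1$; cf. Remark \ref{hand}. We do not determine the exact order in the cases where it drops.

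Our last result uses only the case $n=1$. Dwork and Ogus \cite{DO} proved, for odd $p$ and $g\geq 4$, that the canonical lift of the Jacobian of a general curve is not a Jacobian, even mod $p^2$. Oort and Sekiguchi \cite{OS} obtained a related result for $p\geq 5$ and large $g$. We know of no earlier proof of the statement mod $p^2$ for $p=2$.

\begin{theorem}\label{jac}
Let $p=2$ and $g\geq 4$. For all ordinary curves $C/k$ in a dense open subset of the moduli space of curves of genus $g$, the canonical lift of the polarized Jacobian of $C$, reduced mod $4$, is not the Jacobian of a smooth curve over $W_2(k)$.
\end{theorem}

\subsection{Summary of the pole orders}
The table lists our bounds. In the first row we assume $\partial_xf\neq 0$. The last two rows apply when the value of $j$ is supersingular and $n\geq 2$, respectively $n\geq 3$.

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
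function & locus & bound & attained exactly when\\ \hline
$f_n$ & $D$, near $x$ & $e_n$ & $n$ extremal\\
$(A_n,B_n)$ & $h=0$ & $e_n$ & $n$ extremal\\
$J_n$ & supersingular $j\neq 0,1728$ & $e_n$ & $n$ extremal\\
$J_n$ & $j=1728$ & $e_{n,2}/2$ & $n$ extremal, $n\not\equiv 1$ mod $p$\\
$J_n$ & $j=0$ & $e_{n,3}/3$ & $n$ extremal, $n\not\equiv 1,2$ mod $p$\\ \hline
\end{tabular}
\end{center}

\subsection{Plan of the paper}
Section 2 introduces a ring of overconvergent Witt vectors in which $p$ is divisible by $\varpi^{p+1}$, for a suitable element $\varpi$. Section 3 collects the facts we need on canonical lifts and deformations. In section 4 we solve the modular equation in that ring. Modulo $\varpi$ it reduces to an Artin--Schreier equation, which accounts for the condition on digits. Section 5 derives Theorems \ref{weier}, \ref{siegel} and \ref{jline}, and section 6 proves Theorem \ref{jac}.

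\section{Overconvergent Witt vectors: definition and general properties}

\subsection{The ring $\cB$}
Let $K$ be the completed perfection of $k((s))$ and $O$ its valuation ring. In $W(K)$ set
$$\varpi:=[s^{1/p}],\qquad Y:=p/\varpi^{p+1},\qquad \cB:=\Big\{\sum_{n\geq 0}[x_n]Y^n;\ x_n\in O\Big\}.$$
The series converge $p$-adically, and the $x_n$ are determined by the sum. Rings of this kind are familiar from $p$-adic Hodge theory; cf. \cite{CC}. Write $O_1:=O/s^{1/p}O$.

\begin{lemma}\label{ring}
The set $\cB$ is a $Y$-adically complete subring of $W(K)$ containing $W(O)$, and $\cB/Y\cB=O$. The map
$$\theta:\cB\to O_1[[Y]],\qquad \sum[x_n]Y^n\mapsto\sum x_nY^n,$$
is a ring homomorphism that kills $\varpi$ and $p$.
\end{lemma}

\begin{proof}
Consider a series $\sum\alpha_nY^n$ with $\alpha_n\in W(O)$. Write $\alpha_0=[x_0]+p\alpha'$ with $\alpha'\in W(O)$. Since $p\alpha'=\varpi^{p+1}\alpha'Y$, this term can be absorbed into $\alpha_1$, and the image of $\alpha_1$ in $O_1$ does not change. Repeating this, we see that the series lies in $\cB$ and that $\theta$ acts on it by reducing each $\alpha_n$ to $O_1$. So $\cB$ is the image of $W(O)[[Y]]$ and $\theta$ is a homomorphism. The remaining assertions follow from the uniqueness of the $x_n$.
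\end{proof}

Each $\cB/Y^n\cB$ is a successive extension of copies of $O$, so it is $\varpi$-adically complete. Hence elements of $\varpi\cB$ can be substituted into power series over $W$, and substitution respects congruences mod $Y^n$. We have
\begin{equation}\label{finv}
F^{-1}(Y)=[s^{1-1/p^2}]\,Y\in\varpi Y\cB,\qquad F^{-1}(\varpi Y)=\varpi^pY.
\end{equation}
It follows that $F^{-1}$ maps each $Y^n\cB$ into itself and commutes with substitution, acting also on the coefficients of the series. It also follows that
\begin{equation}\label{thetaf}
\theta\Big(F^{-1}\sum[x_n]Y^n\Big)=x_0^{1/p}.
\end{equation}

\subsection{An Artin--Schreier series}
Let $\Lambda:=\sum_{i\geq 0}y^{p^i}\in\Fp[[y]]$, so that $\Lambda-\Lambda^p=y$. The series $\Lambda^{p-1}$ involves only powers of $y^{p-1}$. For $1\leq m\leq p$ define $\gamma_{n,m}\in\Fp$ by
$$\Lambda^{m(p-1)}=\sum_{n\geq 1}\gamma_{n,m}\,y^{(p-1)n}.$$

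\begin{lemma}\label{digits}
1) We have $\gamma_{n,m}\neq 0$ if and only if $n$ is extremal and is not congruent mod $p$ to any of $1,\dots,m-1$.

2) Let $c\in\Fp^\times$. The equation
\begin{equation}\label{AS}
V\cdot(1+cY-V^p)=cY
\end{equation}
has a unique solution $V\in YO_1[[Y]]$, and $V^m=\sum_n c^n\gamma_{n,m}Y^n$.
\end{lemma}

\begin{proof}
1) Put $\Lambda_1:=\Lambda^p=\sum_{i\geq 1}y^{p^i}$. Then
$$\Lambda^{m(p-1)}=\Lambda_1^{m-1}(y+\Lambda_1)^{p-m}=\sum_{d_0=0}^{p-m}\binom{p-m}{d_0}y^{d_0}\Lambda_1^{p-1-d_0}.$$
On expanding we get the exponents $\sum d_ip^i$ with $\sum d_i=p-1$ and $d_0\leq p-m$. The $d_i$ are the digits of the exponent, so different choices give different exponents. The multinomial coefficients that occur are prime to $p$. Finally, the last digit of $(p-1)n$ is congruent to $-n$.

2) Uniqueness follows by comparing coefficients in $V=cY/(1+cY-V^p)$. The series $V=\Lambda^{p-1}$ satisfies $V(1-V)^{p-1}=(\Lambda-\Lambda^p)^{p-1}=y^{p-1}$. Multiplying by $1-V$ and replacing $y^{p-1}$ by $cY$ gives (\ref{AS}).
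\end{proof}

\section{Review of canonical lifts and deformations}

The material in this section is standard. We arrange it in the form needed later.

\subsection{Canonical lifts}
Let $A$ be an ordinary abelian variety over a perfect field $L$, and let $\mathbf A$ be a lift to $W(L)$. By \cite{Me}, Chapter V and Appendix, each of the following conditions characterizes the canonical lift:

i) $\mathbf A[p^\infty]$ is the product of a multiplicative and an \'etale $p$-divisible group;

ii) the relative Frobenius of $A$ lifts to an isogeny $\mathbf A\to F^*\mathbf A$.

Let $R$ be a ring without $p$-torsion with a lift of Frobenius $\phi$. By the Cartier--Dieudonn\'e--Dwork lemma there is a homomorphism $R\to W(R)$ with ghost components $(\phi^n)_{n\geq 0}$, and it carries $\phi$ to $F$. Apply this to the $p$-adic completion of the ordinary locus in $U$, with $\phi$ given by the quotient by the canonical subgroup (the multiplicative part of the $p$-torsion). By ii), the resulting map $R\to W(R/pR)$ sends each ordinary point to its canonical lift. This defines the $f_n$; cf. Borger and Gurney \cite{BG1,BG2}.

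\subsection{The local modular equation}
Fix a supersingular elliptic curve $E_0/\Fp$ whose Frobenius endomorphism $\pi$ has trace zero. Such a curve exists for every $p$. Let $\cE_t/\Z_p[[t]]$ be its universal deformation. By Igusa's theorem the Hasse invariant of $\overline{\cE}_t$ is $t$ times a unit.

\begin{lemma}\label{modeq}
There is a unit $w\in\Z_p[[t,t']]$ such that the locus on which $\pi$ deforms to an isogeny $\cE_t\to\cE_{t'}$ is defined by
\begin{equation}\label{Phi}
(t'-t^p)(t-t'^p)=p\,w(t,t').
\end{equation}
On the branch $p=0$, $t'=t^p$ this isogeny is the relative Frobenius.
\end{lemma}

\begin{proof}
The locus is defined by a quotient $S$ of $\Z_p[[t,t']]$, which is a complete local ring of the moduli problem $\Gamma_0(p)$. So $S$ is regular and is free of rank $p+1$ over $\Z_p[[t]]$; cf. \cite{KM}, Chapters 5 and 13. Mod $p$, the Frobenius deforms $\pi$ along $t'=t^p$, and the negative of the Verschiebung deforms $-\widehat\pi=\pi$ along $t=t'^p$. Comparing ranks, $S/pS$ is defined by the left side of (\ref{Phi}). By flatness $S$ is defined by an equation (\ref{Phi}), and $w$ is a unit because $S$ is regular.
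\end{proof}

From now on $c\in\Fp^\times$ is the reduction of $w(0,0)$.

\subsection{Split deformations}
The set $D^\circ$ is dense in $D$, because the locus of $p$-rank at most $g-2$ has codimension $2$ in $\overline X$ \cite{NO}. Let $x\in D^\circ(k)$ correspond to $A$. Then
$$A[p^\infty]\simeq(\mu_{p^\infty}\times\Q_p/\Z_p)^{g-1}\times E_0[p^\infty]_k,$$
and the two displayed factors are orthogonal for the polarization. On the second factor the polarization is a $\Z_p^\times$-multiple of the standard one, since the Rosati involution of the quaternion algebra fixes only its center. Hence the polarization extends to
\begin{equation}\label{split}
(\mu_{p^\infty}\times\Q_p/\Z_p)^{g-1}\times\cE_t[p^\infty]
\end{equation}
over $W[[t]]$. The Serre--Tate theorem \cite{Ka} and algebraization give a morphism
$$\iota_x:\Spec W[[t]]\to X$$
through $x$ along which the $p$-divisible group is (\ref{split}). We let $\partial_x$ be the image of $d/dt$ at the closed point.

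The Hasse invariant is multiplicative in products, so $\iota_x^*h$ is $t$ times a unit. Thus $\partial_xh\neq 0$.

The Kodaira--Spencer class of $\partial_x$ is a map $H^0(A,\Omega^1)\to H^1(A,\cO)$ that depends only on (\ref{split}). It is zero on the constant factor and an isomorphism on the other. Its image is therefore the line in $H^1(A,\cO)$ killed by Frobenius.

\section{The canonical lift near a supersingular point}

Here we compute the canonical lift of the ordinary curve $\overline{\cE}_s/K$. The use of the modular equation over the Witt vectors to find such coordinates is due to Finotti \cite{F1,F4}. The radius built into $\cB$ corresponds to the bound $p/(p+1)$ in the theory of the Deligne--Tate map and of the canonical subgroup \cite{Dw,Ka1}.

\subsection{Solving the modular equation}

\begin{proposition}\label{solve}
There is $\bt\in\varpi\cB$, reducing to $s$ mod $p$, with the following properties:

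1) $\cE_{\bt}/W(K)$ is the canonical lift of $\overline{\cE}_s$.

2) $F\bt=\varpi\tau$ with $\tau\in\cB$, and $\theta(\tau)$ is the solution $V$ of (\ref{AS}).
\end{proposition}

\begin{proof}
For $\beta\in\cB$ put
$$\tau:=\varpi^{p^2-1}+Y\beta,\qquad \bt':=\varpi\tau,\qquad \bt:=F^{-1}\bt'=\varpi^p(1+YF^{-1}\beta),$$
where we used (\ref{finv}). Put also
$$u:=1+YF^{-1}\beta-\tau^p,\qquad Q:=\sum_{i=1}^p\binom piY^{i-1}(F^{-1}\beta)^i.$$
The element $u$ is a unit of $\cB$, since its image in $\cB/Y\cB=O$ is $1-s^{p^2-1}$. We have
$$\bt-\bt'^p=\varpi^pu,\qquad \bt'-\bt^p=\varpi Y(\beta-\varpi^{p^2-1}Q).$$
As $p=\varpi^{p+1}Y$, equation (\ref{Phi}) for $(\bt,\bt')$ is equivalent to
\begin{equation}\label{fix}
\beta=\varpi^{p^2-1}Q+w(\bt,\bt')\,u^{-1}.
\end{equation}
Suppose $\beta$ is changed by an element of $Y^n\cB$. Then $\bt,\bt',u$ change by elements of $Y^{n+1}\cB$. So does $Q$, because each coefficient $\binom piY^{i-1}$ lies in $Y\cB$. Hence (\ref{fix}) has a solution $\beta\in\cB$, by successive approximation. We fix this solution.

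Lemma \ref{modeq} now gives an isogeny $\cE_{\bt}\to\cE_{\bt'}=F^*\cE_{\bt}$ over $W(K)$. The pair $(\bt,\bt')$ reduces to $(s,s^p)$, so the isogeny lifts the relative Frobenius. This proves 1), by condition ii) of section 3.1.

By (\ref{fix}), the image of $\beta$ in $\cB/Y\cB=O$ is $w(s,s^p)/(1-s^{p^2-1})$, which is congruent to $c$ mod $s$. So (\ref{thetaf}) gives $\theta(F^{-1}\beta)=c^{1/p}=c$. Set $V:=\theta(\tau)=Y\theta(\beta)$. Then $\theta(u)=1+cY-V^p$ and $\theta(w(\bt,\bt'))=c$. Applying $\theta$ to (\ref{fix}) and multiplying by $Y\theta(u)$ gives (\ref{AS}).
\end{proof}

\subsection{Witt coordinates of a power series}

\begin{proposition}\label{local}
Let $1\leq m\leq p$. Let $f\in W[[t]]$ satisfy $\overline f\equiv\alpha_0+\alpha_mt^m$ mod $t^{m+1}$, with $\alpha_0,\alpha_m\in k$ possibly zero. Write $f(\bt)=(z_0,z_1,\dots)\in W(K)$. Then, for all $n\geq 1$,
$$s^{e_{n,m}}z_n\in c^n\gamma_{n,m}\,\alpha_m^{p^n}+s^{p^{n-2}}O.$$
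\end{proposition}

\begin{proof}
Let $f^F$ be obtained by applying $F$ to the coefficients of $f$. Write
$$f^F=[\alpha_0^p]+t^mG_1(t)+pG_2(t),\qquad G_1,G_2\in W[[t]],\qquad \overline G_1(0)=\alpha_m^p.$$
Then $F(f(\bt))=f^F(\varpi\tau)=[\alpha_0^p]+\varpi^m\xi$, where
$$\xi:=\tau^mG_1(\varpi\tau)+\varpi^{p+1-m}YG_2(\varpi\tau),\qquad \theta(\xi)=\alpha_m^pV^m.$$
Write $\xi=[\xi_0]+Y\xi'$ with $\xi'\in\cB$. In $W(O)$ we have $[\alpha_0^p]+[s^{m/p}\xi_0]=[z_0^p]+p\rho$ for some $\rho\in W(O)$. Hence
$$F(f(\bt))=[z_0^p]+\varpi^mY\eta,\qquad \eta:=\xi'+\varpi^{p+1-m}\rho.$$
Since $m\leq p$ and $V$ has no constant term, $Y\theta(\eta)=\alpha_m^pV^m$. Write $Y\eta=\sum_{n\geq 1}[\eta_n]Y^n$ with $\eta_n\in O$. By Lemma \ref{digits},
$$\eta_n\equiv c^n\gamma_{n,m}\,\alpha_m^p\mod s^{1/p}.$$
On the other hand $F(f(\bt))=\sum p^n[z_n^{p^{1-n}}]$. Comparing the two Teichm\"uller expansions gives
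$$z_n^{p^{1-n}}=s^{(m-n(p+1))/p}\,\eta_n.$$
Raising this to the power $p^{n-1}$ proves the Proposition.
\end{proof}

\begin{remark}\label{hand}
The drop at $n=p+1$ can be seen directly from (\ref{Phi}). The most polar terms of $t'$, as a function of $t$, are
$$\frac{cp}{t}+\frac{(cp)^{p+1}}{t^{p+2}}+\dots$$
Substitute $t=\varpi^p(1+cY+\dots)$. The first term gives $\varpi cY/(1+cY)$, a geometric series in which every power of $Y$ occurs. The second begins with $\varpi(cY)^{p+1}$ and cancels the term in $Y^{p+1}$.
\end{remark}

\section{Poles on moduli spaces}

We pass from arcs to divisors by means of the following observation.

\begin{lemma}\label{arcs}
Let $Z$ be a smooth affine $k$-variety and let $h\in\cO(Z)$. Suppose that through each point of a dense subset of $\{h=0\}$ we are given an arc $\Spec k[[s]]\to Z$ on which $h$ has order $1$. If $G\in\cO(Z)[1/h]$ has order at least $-e$ on all these arcs, with $e\geq 0$ an integer, then $h^eG\in\cO(Z)$.
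\end{lemma}

\begin{proof}
The divisor of $h$ is smooth at the given points, so it is reduced. If $l>e$ and $h^lG$ is regular, then $h^lG$ vanishes at these points and so is divisible by $h$. Now use descending induction on $l$.
\end{proof}

\subsection{Proof of Theorem \ref{siegel}}
Let $x\in(D^\circ\cap U)(k)$. Compose $\iota_x$ with $t\mapsto\bt$ to get a $W(K)$-point of $U$. Its $p$-divisible group is (\ref{split}) with $t=\bt$. By Proposition \ref{solve} this group is the product of a multiplicative and an \'etale group. So the point is the canonical lift of its reduction, which is the generic point of the arc $\overline\iota_x$ with $t=s$.

The restriction of $f_n$ to this arc is therefore the $n$-th coordinate of $(\iota_x^*f)(\bt)$. Apply Proposition \ref{local} with $m=1$ and $\alpha_1=\partial_xf$. Together with Lemma \ref{arcs} it shows that $h^{e_n}f_n$ is regular, and that
\begin{equation}\label{value}
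(h^{e_n}f_n)(x)=c^n\gamma_{n,1}\,(\partial_xh)^{e_n}(\partial_xf)^{p^n}.
\end{equation}
If $n$ is extremal then $\gamma_{n,1}\neq 0$, by Lemma \ref{digits}. Otherwise $\gamma_{n,1}=0$, and the same argument applies with $e_n-p^{n-2}$ in place of $e_n$. \qed

\subsection{Proof of Theorem \ref{jline}}
Take $g=1$ and a point $x$ above $j_0$. The map from $\overline X$ to the $j$-line has ramification index $m\leq 3$ at $x$. So $f:=\iota_x^*j$ satisfies the hypothesis of Proposition \ref{local}, with $\alpha_0=j_0$ and $\alpha_m\neq 0$. As in section 5.1 we have $z_n=J_n(\overline f(s))$. The order of $z_n$ in $s$ is $m$ times the order of $J_n$ at $j_0$. Now apply Proposition \ref{local} and Lemma \ref{digits}. \qed

\subsection{Proof of Theorem \ref{weier}}
Two Weierstrass models of the same deformation, both lifting the given model, differ by a scaling $\lambda\equiv 1$ mod $p$. If they have the same discriminant then $\lambda^{12}=1$, so $\lambda=1$. This proves uniqueness, both at each point and for the functions $A_n,B_n$.

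\emph{Construction.} Let $R$ be the $p$-adic completion of $\Z_p[a,b,1/(\Delta\tilde h)]$, where $\tilde h$ lifts $h$. It classifies ordinary pairs $(E,\omega)$, with $\omega$ an invertible $1$-form. Let $E'$ be the quotient of $E$ by its canonical subgroup, so that $\overline{E'}=\overline E^{(p)}$. Elements of $1+pR$ have unique $12$-th roots in $1+pR$. Hence there is a unique $1$-form $\omega'$ on $E'$ that lifts $\overline\omega^{(p)}$ and satisfies
$$\Delta(E',\omega')=\Delta(E,\omega)^p.$$
The rule $(E,\omega)\mapsto(E',\omega')$ defines a lift of Frobenius $\phi$ on $R$ with $\phi(\Delta)=\Delta^p$. Let $A_n,B_n$ be the coordinates of the images of $a,b$ under the map $R\to W(R/pR)$ of section 3.1. They describe the canonical lift, and $\Delta$ is sent to $[\Delta]$.

\emph{Weights.} By uniqueness of $\omega'$, replacing $\omega$ by $\lambda\omega$ replaces $\omega'$ by $\lambda^p\omega'$. So $\phi$ multiplies weights by $p$. The $A_n$ are the reductions of elements $\tilde A_n\in R$ determined by
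\begin{equation}\label{ghost}
\phi^n(a)=\sum_{i=0}^np^i\tilde A_i^{p^{n-i}},
\end{equation}
and likewise for $b$. Assertion 1) follows by induction.

\emph{The discriminant.} For the Tate curve with its canonical differential $\omega_{can}$, the curve $E'$ is the Tate curve with parameter $q^p$. We have $\omega'=\rho\,\omega_{can}$, where $\rho\equiv 1$ mod $p$ and $\rho^{12}=\Delta(q^p)/\Delta(q)^p$. This quotient lies in $1+p\Z_p[[q]]$, hence so does $\rho$. If $f\in R$ has weight $\kappa$, then $\phi(f)$ has $q$-expansion $\rho^{-\kappa}f(q^p)$.

Thus no $\phi^n(a)$ has negative powers of $q$ in its expansion. By (\ref{ghost}) the same holds for $\tilde A_n$, and hence for $A_n$. Write $A_n=P/(\Delta^ih^l)$ with $P$ a homogeneous polynomial and $i\geq 0$ minimal. If $i>0$ then $P$ vanishes at $q=0$, since $\Delta(q)=q+\dots$ and $h(q)=1$. The weighted orbit of the point $q=0$ is dense in the curve $\Delta=0$. So $\Delta$ divides $P$, a contradiction. Hence $A_n\in\Fp[a,b,1/h]$, and similarly for $B_n$. We also see that $h$ is prime to $\Delta$.

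\emph{The Hasse invariant.} Let $(a_0,b_0)\in k^2$ be supersingular. Take the deformation of this curve over $W[[t]]$ from section 3.3. By Hensel's lemma it has a Weierstrass model $(a(t),b(t))$ that lifts $(a_0,b_0)$ and has constant discriminant $[\Delta(a_0,b_0)]$. The model $(a(\bt),b(\bt))$ is a canonical lift with Teichm\"uller discriminant. By uniqueness, its Witt coordinates are the values of $A_n,B_n$ on the arc $(\overline a(s),\overline b(s))$.

The function $h$ has order $1$ on this arc. In particular $\overline a(s)$ and $\overline b(s)$ do not both have derivative zero at $s=0$. Assertions 2) and 3) now follow from Proposition \ref{local} with $m=1$, Lemma \ref{digits}, and Lemma \ref{arcs} applied to $Z=\{\Delta\neq 0\}$. \qed

\section{Canonical lifts of Jacobians}

\subsection{A criterion at non-ordinary curves}
Let $C/k$ be a non-hyperelliptic curve of genus $g\geq 4$ and $p$-rank $g-1$. The kernel of Frobenius on $H^1(C,\cO)$ is a line $k\xi$. The canonical model of $C$ lies in the projective space of lines in $H^1(C,\cO)$, so we may regard $\xi$ as a point of that space.

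We use the following facts about the Torelli morphism $\mathcal M_{g,N}\to X$; cf. \cite{OSt}. Away from the hyperelliptic locus it is an immersion, after division by the involution that changes the sign of the level structure. Its codifferential is the multiplication map
$$\operatorname{Sym}^2H^0(C,\Omega^1)\to H^0(C,(\Omega^1)^{\otimes 2}).$$
So the conormal space of its image consists of the quadrics containing $C$.

\begin{proposition}\label{crit}
Suppose some quadric contains the canonical model of $C$ but not $\xi$. Then, for all ordinary curves in a Zariski neighborhood of $C$, the canonical lift of the Jacobian is not a Jacobian mod $p^2$.
\end{proposition}

\begin{proof}
Let $x\in D^\circ(k)$ be the Jacobian of $C$ with a level structure. By section 3.3, the symmetric bilinear form on $H^0(C,\Omega^1)$ attached to $\partial_x$ is a nonzero multiple of $\xi\otimes\xi$. So $\partial_x$ pairs nontrivially with the given quadric. Hence there are a neighborhood $U$ of $x$ and a function $f\in\cO(U)$ that vanishes on the non-hyperelliptic Torelli locus over $\Z_p$ and has $\partial_xf\neq 0$.

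By (\ref{value}), the regular function $hf_1$ is nonzero at $x$. So $f_1(x')\neq 0$ at all ordinary points $x'$ near $x$, and $f$ does not vanish mod $p^2$ at their canonical lifts. Now let $x'$ be the Jacobian of a non-hyperelliptic curve. Any curve over $W_2(k)$ whose Jacobian lifts $x'$ has non-hyperelliptic special fiber, by Torelli's theorem, so $f$ vanishes at its Jacobian. The Proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{jac}}
Let $p=2$. The moduli space of curves is irreducible, so it is enough to find one curve satisfying the hypothesis of Proposition \ref{crit}. We represent classes in $H^1(C,\cO)$ by principal parts, on which Frobenius acts by squaring. The linear span of an effective divisor $T$ on the canonical model consists of the classes of principal parts bounded by $T$.

\medskip

\emph{Claim 1. The hypothesis holds if $C$ is neither trigonal nor a plane quintic.}

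By Petri's theorem, which is valid in all characteristics \cite{SD}, the curve $C$ is cut out by quadrics. If $\xi$ lies on all of them, then $\xi$ is the class of a simple pole at a point $P$. Since Frobenius kills $\xi$, there is a function whose only pole is a double pole at $P$. This is impossible, because $C$ is not hyperelliptic.

\medskip

\emph{Claim 2. The hypothesis holds if $C$ has a pencil $|T|$ of degree $3$ with $2T$ not canonical.}

Riemann--Roch and Clifford's theorem give $h^0(2T)=3$. The pairing
$$H^0(\cO(T))\otimes H^0(\Omega^1(-T))\to H^0(\Omega^1)$$
is a matrix of linear forms with two rows, and its $2\times 2$ minors are quadrics containing $C$. Suppose they all vanish at $\xi$. Then $\xi$ lies in the span of a member of the pencil, which we may take to be $T$. So $\xi$ is the class of a principal part $\sigma$ bounded by $T$.

Let $z$ be a function with polar divisor $T$, and let $\sigma_z$ be its principal part. Then $H^0(\cO(2T))$ is spanned by $1,z,z^2$. Since Frobenius kills $\xi$, there are $\lambda,\mu\in k$ such that $\sigma^2$ is the principal part of $\lambda^2z^2+\mu z$. Thus
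$$\mu\sigma_z=(\sigma+\lambda\sigma_z)^2.$$
The function $z$ has a pole of odd order, so $\mu=0$. Then $\sigma=\lambda\sigma_z$ and $\xi=0$, a contradiction.

\medskip

It remains to exhibit curves. By \cite{FG}, Theorem 2.3, the curves of $p$-rank $g-1$ form a nonempty locus of codimension $1$ in the moduli space. For $g\geq 5$ the hyperelliptic curves and the plane quintics form loci of codimension at least $3$. So there is a curve of $2$-rank $g-1$ of neither kind. One of the two Claims applies to it, since $\deg 2T=6<2g-2$.

For $g=4$ consider curves $\sum c_{ij}x^iy^j=0$ of bidegree $(3,3)$ in $\mathbb P^1\times\mathbb P^1$. Computing Frobenius on $H^1(C,\cO)=H^2(\cO(-3,-3))$ gives the Hasse--Witt matrix
$$(c_{2u-v})_{u,v\in\{1,2\}^2}.$$
Its entries are the sixteen coefficients, each occurring once. So its determinant defines an irreducible hypersurface $\Sigma\subset\mathbb P^{15}$, at a general point of which the stable rank is $3$.

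The singular curves form an irreducible proper closed subset of $\mathbb P^{15}$. This subset is not equal to $\Sigma$, because it contains the curve $(x+x^2)(y+y^2)=0$, whose matrix is the identity. Hence it does not contain $\Sigma$, and a general point of $\Sigma$ is a smooth curve of genus $4$ and $2$-rank $3$. Its two pencils of degree $3$ are distinct and their sum is canonical. So Claim 2 applies. \qed

\end{document}
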